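\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\smnoind}{\par\smallskip\noindent}
\newcommand{\id}{{\rm id}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\sph}{\mathfrak{S}_1}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\OV}{\mathbf{V}}
\newcommand{\OW}{\mathbf{W}}
\newcommand{\OZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newenvironment{prf}{\noindent\textbf{Proof:} }{\hfill$\Box$\medskip}

\begin{document}

\title{An abstract formula for the distance to unital operator spaces}
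\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a norm one element of an operator space $\OV$. Using only the matrix norms of $\OV$, we define a quantity $s_\cb(\OV;u)$ modelled on the interlacing of singular values. We show that $1/s_\cb(\OV;u)$ is exactly the least value of $\|\Theta\|_\cb\|\Theta^{-1}\|_\cb$ over the embeddings $\Theta:\OV\to\CL(H)$ with $\Theta(u)=\id_H$. This extends the known characterizations of unital operator spaces from distortion $1$ to every distortion. We then find the sharp stability of the Blecher--Neal characterization: if its identities hold up to $\eps$, the least distortion is at most $1+(\frac12+o(1))\,\eps\log_2(1/\eps)$, and this is best possible even in dimension three. As an application, the least distortion never exceeds the golden ratio, and this constant is also best possible.
\end{abstract}

\section{Introduction}

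An operator space $\OV$ with a distinguished element $u$ is called \emph{unital} if some complete isometry of $\OV$ into some $\CL(H)$ takes $u$ to $\id_H$. Ruan's theorem (see \cite{ER}) describes operator spaces abstractly, but does not say which elements can serve as an identity.

\medskip

Huang and Ng \cite{HN} answered this question by means of an index $n_\cb(\OV;u)$ built from the unital complete contractions on $\OV$. Blecher and Neal \cite{BN} then gave a criterion involving only the norms of rows and columns, and they added further criteria of this kind in \cite{BN2}. Ricard and Roydor \cite[Lemma 2.3]{RR} obtained a quantitative form of the row and column criterion when $\OV$ is a von Neumann algebra.

\medskip

These results do not tell how far a general pair $(\OV,u)$ is from being unital. The natural measure is the least \emph{distortion}
$$\dis(\Theta)\ :=\ \|\Theta\|_\cb\,\|\Theta^{-1}\|_\cb$$
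of an embedding (that is, a complete isomorphism onto its range) $\Theta:\OV\to\CL(H)$ with $\Theta(u)=\id_H$. The index $n_\cb$ only sees completely contractive embeddings, and it can vanish on pairs that are arbitrarily close to unital ones (Remark \ref{rem-ncb}). The proof in \cite{BN} uses the rigidity of the ternary envelope, which requires exact equalities.

\medskip

In this paper, we will compute the least distortion for every pair $(\OV,u)$. The idea comes from matrix theory. If $x$ is a scalar matrix of norm one, then $x\oplus I_m$ has at least $m+1$ singular values equal to $1$. Its norm therefore survives the deletion of $m$ lines (rows or columns), in any orthonormal bases. We replace $I_m$ by $m$ copies of $u$, let $x$ run over the norm one matrices over $\OV$, and call $s_\cb(\OV;u)$ the infimum of the norms that remain. Our main result (Theorem \ref{main}) says that the least distortion is attained and equals $1/s_\cb(\OV;u)$. If only columns are deleted, one obtains the least distortion with which $u$ can be sent to an isometry.

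\medskip

Next, we will determine the modulus of stability of the Blecher--Neal theorem, including its leading constant (Corollary \ref{modulus}). It is of order $\eps\log(1/\eps)$, although a linear bound holds for von Neumann algebras and for minimal operator spaces. As applications, we will show that every norm one element can be turned into an identity with distortion at most $(1+\sqrt5)/2$, and that this much is needed whenever the element lies in a proper complete $M$-ideal.

\medskip

Let us first recall the two earlier characterizations. Write $\sph(X)$ for the unit sphere of a normed space $X$. For $u\in\sph(\OV)$, put $u_n:=I_n\otimes u$ and
$$n_\cb(\OV;u)\ :=\ \inf_{n\in\mathbb N,\ x\in\sph(M_n(\OV))}\ \sup_\psi\|\psi_n(x)\|,$$
where $\psi$ runs over the complete contractions $\OV\to M_k$ ($k\in\mathbb N$) with $\psi(u)=I_k$. Let $\eps(\OV;u)$ be the least $\eps\ge0$ such that
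$$\left\|\mat{u_n&x}\right\|^2\ge2-\eps\quad\text{and}\quad\left\|\mat{u_n\\x}\right\|^2\ge2-\eps\qquad(n\in\mathbb N;\ x\in\sph(M_n(\OV))).$$

\begin{prop}\label{known}
(a) {\rm\cite[Theorem 2.9]{HN}} $(\OV,u)$ is unital if and only if $n_\cb(\OV;u)=1$.
\smnoind
(b) {\rm\cite[Theorem 1.1]{BN}} $(\OV,u)$ is unital if and only if $\eps(\OV;u)=0$.
\end{prop}

Part (a) is stated in \cite{HN} for matricially normed spaces, but either of its conditions forces $\OV$ to be an operator space. Our proofs do not use Proposition \ref{known}.

\section{Approximate unitaries}

\begin{ntn}
Unless stated otherwise, $\OV$ is a complex operator space and $u\in\sph(\OV)$. Products and adjoints of elements of $\OV$ refer to a fixed completely isometric inclusion $\OV\subseteq\CL(H_0)$. For a vector $e$ we write $e_m:=I_m\otimes e$. For a scalar contraction $a$ we put $D_a:=(I-a^*a)^{1/2}$, so that $aD_a=D_{a^*}a$. We call $a$ \emph{strict} if $\|a\|<1$.
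\end{ntn}

\subsection{Definition and the main theorem}

Let $n\ge1$ and $k,l\ge0$. An \emph{$(n;k,l)$-cut} is a pair $(A,B)$ of scalar matrices with
$$A\in M_{n+l,\,n+k+l},\quad AA^*=I,\qquad B\in M_{n+k+l,\,n+k},\quad B^*B=I.$$
Up to unitary changes of bases, the map $z\mapsto AzB$ deletes $k$ rows and $l$ columns. If $k=0$, we speak of a \emph{column cut}.

\begin{defn}
We set
$$s_\cb(\OV;u)\ :=\ \inf\|A(x\oplus u_{k+l})B\|,$$
the infimum being taken over all $n,k,l$, all $(n;k,l)$-cuts $(A,B)$ and all $x\in\sph(M_n(\OV))$. The same infimum over column cuts is denoted by $s^c_\cb(\OV;u)$.
\end{defn}

The choice $k=l=0$ shows that $s_\cb(\OV;u)\le s^c_\cb(\OV;u)\le1$. The first part of the next lemma is the usual dimension count behind the interlacing inequalities.

\begin{lem}\label{cut}
Let $(A,B)$ be an $(n;k,l)$-cut.
\smnoind
(a) Let $v\in\CL(K,H)$ be an isometry and $X\in M_n(\CL(K,H))$. If $v=\id_H$ or if $k=0$, then $\|A(X\oplus v_{k+l})B\|\ge\min\{1,\|X\|\}$.
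\smnoind
(b) If $y\in M_n(\OV)$ and $\|y\|\ge1$, then $\|A(y\oplus u_{k+l})B\|\ge s_\cb(\OV;u)$. When $k=0$, the same holds with $s^c_\cb(\OV;u)$.
\end{lem}
\begin{prf}
(a) Let $v=\id_H$. By compressing to finite dimensional subspaces, we may assume that $d:=\dim H<\infty$. Let $\xi\in H^n$ be a unit vector with $\|X\xi\|=\|X\|$. The operator $Z:=X\oplus v_{k+l}$ is bounded below by $\min\{1,\|X\|\}$ on $\mathbb C\xi\oplus H^{k+l}$, a space of dimension $(k+l)d+1$. The requirements $\zeta\in{\rm ran}(B\otimes1)$ and $Z\zeta\in{\rm ran}(A^*\otimes1)$ amount to $ld+kd$ linear equations, so some unit vector $\zeta$ in this space satisfies both. Then $\|AZB\|\ge\|Z\zeta\|\ge\min\{1,\|X\|\}$.

If $k=0$, then $A$ is unitary and $\|A(X\oplus v_l)B\|=\|(|X|\oplus(\id_K)_l)B\|$ by the $C^*$-identity. Hence the first case applies.

\smnoind
(b) Let $s$ be the relevant index, and suppose that $\|A(y\oplus u_{k+l})B\|<s$. Take $f\in\OV^*$ with $\|f\|=1=f(u)$ and put $y':=f_n(y)\otimes u$. As $f$ is completely contractive,
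$$\|A(y'\oplus u_{k+l})B\|\ =\ \|A(f_n(y)\oplus I_{k+l})B\|\ <\ s\ \le\ 1,$$
and so $\|y'\|<1$ by part (a). The segment from $y'$ to $y$ thus contains an element $x$ of norm one. By convexity, $\|A(x\oplus u_{k+l})B\|<s$, which is impossible.
\end{prf}

A special family of cuts will turn out to be sufficient. For strict contractions $a,b,c\in M_n$, a vector space $Z$, $Y\in M_n(Z)$ and $e\in Z$, put
$$\Pi_{a,b,c}(Y,e)\ :=\ \mat{D_{a^*}YD_b-ac^*b\otimes e& aD_c\otimes e\\ D_{c^*}b\otimes e& c\otimes e}.$$
This is the form taken by the contractive completions in Parrott's problem \cite{Par}, as described by Davis, Kahan and Weinberger \cite{DKW}. We only need the identity
\begin{equation}\label{parrott}
\Pi_{a,b,c}(Y,e)\ =\ \mat{D_{a^*}&a&0\\0&0&I}\,(Y\oplus e_{2n})\,\mat{D_b&0\\-c^*b&D_c\\D_{c^*}b&c},
\end{equation}
whose outer factors form an $(n;n,n)$-cut, by direct multiplication. When $a=c=0$, the second block column of $\Pi_{a,b,c}(Y,e)$ vanishes. The first one is then $(Y\oplus e_n)\smat{D_b\\b}$, which comes from a column cut.

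\medskip

We can now prove the main theorem. The second step of its proof is a separation argument of a familiar type, combined with Paulsen's off-diagonal technique (see \cite{ER} and \cite{Pau}). The main point is the first step, which reduces every obstruction to that argument to a single cut.

\begin{thm}\label{main}
For $0<r\le1$, the following statements are equivalent.
\smnoind
(i) $s_\cb(\OV;u)\ge r$.
\smnoind
(ii) For all $n\in\mathbb N$, all strict contractions $a,b,c\in M_n$ and all $y\in M_n(\OV)$, the inequality $\|\Pi_{a,b,c}(y,u)\|<r$ implies $\|y\|\le1$.
\smnoind
(iii) There are a Hilbert space $H$ and a linear map $\Theta:\OV\to\CL(H)$ with $\Theta(u)=\id_H$ and
$$\|x\|\ \le\ \|\Theta_n(x)\|\ \le\ r^{-1}\|x\|\qquad(n\in\mathbb N;\ x\in M_n(\OV)).$$
\smnoind
(iv) There is an embedding $\Theta$ of $\OV$ into some $\CL(H)$ with $\Theta(u)=\id_H$ and $\dis(\Theta)\le r^{-1}$.
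\smnoind
They are also equivalent in the following \emph{column version}: one uses $s^c_\cb$ in (i), takes $a=c=0$ in (ii), and asks in (iii) and (iv) for $\Theta:\OV\to\CL(K,H)$ such that $\Theta(u)$ is an isometry.
\end{thm}
\begin{prf}
We treat both versions together. The implication (i)$\Rightarrow$(ii) follows from \eqref{parrott}, the comment after it and Lemma \ref{cut}(b), while (iii)$\Rightarrow$(iv) is clear.

\smnoind
(iv)$\Rightarrow$(i). Since $\|\Theta(u)\|=\|u\|$, we have $\|\Theta^{-1}\|_\cb\ge1$. For $x\in\sph(M_n(\OV))$ and a cut of the relevant type, Lemma \ref{cut}(a) gives
$$\|\Theta\|_\cb\,\|A(x\oplus u_{k+l})B\|\ \ge\ \min\{1,\|\Theta_n(x)\|\}\ \ge\ \|\Theta^{-1}\|_\cb^{-1}.$$

\smnoind
(ii)$\Rightarrow$(iii). Fix $x\in M_n(\OV)$ with $\|x\|>1$. We will find Hilbert spaces $E\subseteq F$ (with $E=F$ in the first version) and a linear map $\psi:\OV\to\CL(E,F)$ such that
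\begin{equation}\label{goal}
\psi(u)\text{ is the inclusion map},\qquad\|\psi\|_\cb\le r^{-1},\qquad\|\psi_n(x)\|\ge1.
\end{equation}
By homogeneity, the direct sum of these maps over all such $n$ and $x$ satisfies (iii).

For an $n\times n$ matrix $X$, we use the notation
$$m:=2n,\quad J:=\mat{0&I_n\\I_n&0},\quad\widehat X:=\mat{X&0\\0&0}$$
in the first version, and
$$m:=n,\quad J:=\mat{0\\I_n},\quad\widehat X:=\mat{X\\0}$$
in the column version. In both cases $\widehat XJ^*=\smat{0&X\\0&0}$. For self-adjoint $P\in M_{2n}$, $Q\in M_m$ and arbitrary $\Gamma\in M_{2n,m}$, set
$$\Delta(P,Q,\Gamma)\ :=\ P+JQJ^*-\Gamma J^*-J\Gamma^*,$$
$$h(P,Q,\Gamma)\ :=\ \mat{rP\otimes1&-(\widehat x+\Gamma\otimes u)\\-(\widehat x+\Gamma\otimes u)^*&rQ\otimes1}\ \in\ M_{2n+m}(\CL(H_0)).$$

\smnoind
\emph{Step 1. If $\Delta(P,Q,\Gamma)=I$, then $h(P,Q,\Gamma)$ is not a positive invertible operator.}

Suppose that it is. Then $P$ and $Q$ are positive definite. The Cholesky factorization gives an upper triangular $S$ with $SPS^*=I$ and a lower triangular $T$ with $T^*QT=I$. Conjugating $h(P,Q,\Gamma)$ by $S\oplus T^*$, we see that
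$$z\ :=\ S(\widehat x+\Gamma\otimes u)T\qquad\text{satisfies}\qquad\|z\|<r.$$
Let $S_0$ and $T_0$ be the upper left $n\times n$ blocks of $S$ and $T$. They are invertible, and triangularity gives $S\widehat XT=\widehat{S_0XT_0}$. Write $S\Gamma T=\smat{g&\alpha\\\beta&c}$. (In the column version, we identify a $2n\times n$ matrix with the square matrix obtained by appending zero columns, so that $\alpha=c=0$.)

The second block column and the second block row of $z$ are scalar matrices tensored with $u$. Hence $\alpha^*\alpha+c^*c$ and $\beta\beta^*+cc^*$ have norm less than $1$. It follows that $c$, $a:=\alpha D_c^{-1}$ and $b:=D_{c^*}^{-1}\beta$ are strict contractions. Put
$$L:=S_0^{-1}D_{a^*},\qquad R:=D_bT_0^{-1},\qquad C:=-S_0^{-1}(ac^*b+g)T_0^{-1}.$$
Comparing blocks, we find that for any vector space $Z$, $Y\in M_n(Z)$ and $e\in Z$,
\begin{equation}\label{normal}
X=LYR+C\otimes e\quad\Longrightarrow\quad S(\widehat X+\Gamma\otimes e)T=\Pi_{a,b,c}(Y,e).
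\end{equation}
As $L$ and $R$ are invertible, $x=LyR+C\otimes u$ for some $y\in M_n(\OV)$. Then $z=\Pi_{a,b,c}(y,u)$, and (ii) gives $\|y\|\le1$.

We claim that $X:=LYR+C\otimes1$ is a contraction whenever $Y\in M_n(\CL(K))$ is a contraction, for any Hilbert space $K$. Indeed, $w:=\widehat X+\Gamma\otimes1$ satisfies $\|SwT\|\le1$ by \eqref{normal} and \eqref{parrott}. Therefore
$$0\ \le\ \mat{I&J}\mat{P\otimes1&-w\\-w^*&Q\otimes1}\mat{I\\J^*}\ =\ \Delta(P,Q,\Gamma)\otimes1-\mat{0&X\\X^*&0},$$
and the claim follows from $\Delta(P,Q,\Gamma)=I$.

Now let $U$ be a unitary on $H_0\oplus H_0$ whose upper left corner is $u$, and let $\tilde y:=(y_{ij}\oplus0)_{i,j}$. Apply the claim to $Y:=U_n^*\tilde y$. Since $U_n$ commutes with scalar matrices, $L\tilde yR+C\otimes U=U_nX$ is a contraction. Its compression to $H_0^n$ is $x$. This contradicts $\|x\|>1$.

\smnoind
\emph{Step 2. Construction of $\psi$.}

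By Step 1, the non-empty real affine space $\mathcal A:=\{h(P,Q,\Gamma):\Delta(P,Q,\Gamma)=I\}$ misses the cone of positive invertible operators, which is open in the self-adjoint part of $M_{2n+m}(\CL(H_0))$. The Hahn--Banach theorem yields a state $\omega$ with $\omega\le0$ on $\mathcal A$. Being bounded above on an affine space, $\omega$ is constant on $\mathcal A$.

The GNS representation of $\omega$ has the form $\id\otimes\pi$ for a unital $*$-representation $\pi$ of $\CL(H_0)$ on a Hilbert space $K$. Thus $\omega$ is given by a unit vector $(\eta,\xi)\in K^{2n}\oplus K^m$. The constancy of $\omega$ means that
$$r\langle P\eta,\eta\rangle+r\langle Q\xi,\xi\rangle=2\,{\rm Re}\,\langle(\Gamma\otimes\pi(u))\xi,\eta\rangle\qquad\text{whenever }\Delta(P,Q,\Gamma)=0.$$
Put $\zeta:=J^*\eta\in K^m$. Using the triples $(-JQJ^*,Q,0)$ and $(\Gamma J^*+J\Gamma^*,0,\Gamma)$, with $Q$ and $\Gamma$ arbitrary, we obtain for all indices $i,j$
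\begin{equation}\label{gram}
\langle\xi_j,\xi_i\rangle=\langle\zeta_j,\zeta_i\rangle\qquad\text{and}\qquad\langle\pi(u)\xi_j,\eta_i\rangle=r\langle\zeta_j,\eta_i\rangle.
\end{equation}
Let $E$ and $F$ be the spans of the coordinates of $\zeta$ and of $\eta$ respectively. Then $E\subseteq F$, with equality in the first version. By \eqref{gram}, there is an isometry $\iota:E\to K$ with $\iota\zeta_j=\xi_j$. Let $p_F$ be the projection onto $F$, and define
$$\psi(v)\ :=\ r^{-1}p_F\,\pi(v)\,\iota\qquad(v\in\OV).$$
Clearly $\|\psi\|_\cb\le r^{-1}$, and \eqref{gram} gives $\psi(u)\zeta_j=\zeta_j$.

Finally, write $\eta=(\eta',\eta'')$ with $\eta',\eta''\in K^n$. Since $\omega(h(I,0,0))\le0$,
$$\|\eta\|^2\ \le\ 2\,{\rm Re}\,\langle\psi_n(x)\eta'',\eta'\rangle\ \le\ \|\psi_n(x)\|\,\|\eta\|^2.$$
Moreover $\eta\ne0$, for otherwise $\xi=0$ as well by \eqref{gram}. This proves \eqref{goal}.
\end{prf}

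Theorem \ref{golden} below, whose lower bound uses only Theorem \ref{main}, shows that $s_\cb(\OV;u)$ is never zero.

\begin{cor}\label{formula}
(a) $s_\cb(\OV;u)^{-1}$ is the minimum of $\dis(\Theta)$ over all embeddings $\Theta:\OV\to\CL(H)$ with $\Theta(u)=\id_H$. In particular, $(\OV,u)$ is unital if and only if $s_\cb(\OV;u)=1$.
\smnoind
(b) $n_\cb(\OV;u)\le s_\cb(\OV;u)$.
\smnoind
(c) If $\Psi:\OW\to\OV$ is an embedding, $w\in\sph(\OW)$ and $\Psi(w)=u$, then $s_\cb(\OV;u)\le\dis(\Psi)\,s_\cb(\OW;w)$.
\smnoind
(d) $s_\cb(\OV^{**};u)=s_\cb(\OV;u)$.
\end{cor}
\begin{prf}
Part (a) restates Theorem \ref{main}, and (c) follows by composing embeddings. If $n_\cb(\OV;u)>0$, the direct sum of the maps in the definition of $n_\cb$ has distortion $n_\cb(\OV;u)^{-1}$, which gives (b). In (d), one inequality comes from (c). For the other, $\Theta^{**}$ has the same distortion as $\Theta$ and sends $u$ to the identity of the $C^*$-algebra $\CL(H)^{**}$.
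\end{prf}

\begin{rem}\label{rem-ncb}
There is no reverse estimate in part (b). Let $\OV=\min\ell_p^2$ with $1<p<\infty$, and let $u=(1,0)$. The only norming functional of $u$ vanishes at $(0,1)$. Composing with vector states, we see that every contraction $\psi:\OV\to M_k$ with $\psi(u)=I_k$ vanishes there too. Hence $n_\cb(\OV;u)=0$. However, the map $(\alpha,\beta)\mapsto\alpha+\beta z\in C(\mathbb T)$ shows that $s_\cb(\OV;u)\ge2^{1/p-1}$, and this tends to $1$ as $p\to1$.
\end{rem}

\subsection{Relationships with the Blecher--Neal conditions}

The cut $A=I_{2n}$, $B=2^{-1/2}\smat{I_n\\I_n}$ and its transpose produce $2^{-1/2}$ times the columns and rows of Blecher and Neal. Consequently,
$$\eps(\OV;u)\ \le\ 2\,(1-s_\cb(\OV;u)^2).$$
We now ask how well these two special cuts control all the others. We start with column cuts.

\begin{lem}\label{halving}
Suppose that $\eps(\OV;u)\le\eps<1$ and that $N\ge2$ is an integer with $2^{-N}\le\eps$. Then $s^c_\cb(\OV;u)^2\ge1-N\eps$.
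\end{lem}
\begin{prf}
Put $d:=1-u^*u$ and $\kappa:=(1-\eps)^{-1}$. We first show that for $w\in M_{2n,n}(\OV)$ and positive definite $G\in M_n$,
\begin{equation}\label{rule}
w^*w\le G\otimes(1+d)\quad\Longrightarrow\quad w^*w\le\kappa G\otimes1.
\end{equation}
Let $w'\in M_{2n}(\OV)$ be $wG^{-1/2}$ with zero columns appended. The hypothesis gives $w'^*w'+u_{2n}^*u_{2n}\le2$. If $t:=\|w'\|^2>1$, then
$$2-\eps\ \le\ \|t^{-1}w'^*w'+u_{2n}^*u_{2n}\|\ \le\ 2t^{-1}+(1-t^{-1}).$$
Thus $t\le\kappa$ in every case, which is \eqref{rule}.

Next, let $y\in M_n(\OV)$ satisfy
\begin{equation}\label{PE}
y^*y\ \le\ P\otimes1+E\otimes d,
\end{equation}
where $P\in M_n$ is positive definite and $E\in M_n$ is positive. We may apply \eqref{rule} to $w=\smat{y\\(E/2)^{1/2}\otimes u}$ and $G=P+E/2$, because $w^*w\le G\otimes1+(E/2)\otimes d$. As $\kappa-1=\kappa\eps$, the conclusion reads
$$y^*y\ \le\ \kappa(P+\eps E/2)\otimes1+(E/2)\otimes d.$$
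This is again of the form \eqref{PE}, with $E$ halved. After $N$ repetitions, \eqref{PE} therefore gives
\begin{equation}\label{iterated}
y^*y\ \le\ \kappa^N(P+\eps E)\otimes1+2^{-N}E\otimes d\ \le\ \kappa^N(P+2\eps E)\otimes1.
\end{equation}

We may assume that $N\eps<1$. Put $r:=(1-N\eps)^{1/2}$, and let us verify the column version of Theorem \ref{main}(ii). Suppose that $\left\|\smat{yD_b\\b\otimes u}\right\|<r$. Then $\|b\|<r$. Set $E:=b^*bD_b^{-2}$, so that $D_b^{-2}=I+E$. Conjugating the inequality $D_by^*yD_b+b^*b\otimes u^*u\le r^2$ by $D_b^{-1}$, we get \eqref{PE} with the positive definite matrix
$$P\ :=\ (r^2-b^*b)D_b^{-2}\ =\ r^2I-N\eps E.$$
Since $N\ge2$, \eqref{iterated} and Bernoulli's inequality give $\|y\|^2\le\kappa^N(1-N\eps)\le1$.
\end{prf}

Passing from an isometry to an identity costs only a term of lower order.

\begin{thm}\label{stable}
Let $0<\eps\le1$ and $N:=\lceil\log_2(1/\eps)\rceil$. If $\eps(\OV;u)\le\eps$, then
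$$1-s_\cb(\OV;u)^2\ \le\ (1+\sqrt N)^2\,\eps.$$
\end{thm}
\begin{prf}
We may assume that $(1+\sqrt N)^2\eps<1$, which forces $N\ge2$. Put
$$\tau:=\sqrt N,\qquad\mu:=1-\tau\eps>0,\qquad r:=(1-N\eps)^{1/2}.$$
By Lemma \ref{halving}, there is $\Theta:\OV\to\CL(K,H)$ as in the column version of Theorem \ref{main}(iii). Let $v:=\Theta(u)$ and $\Phi:=v^*\Theta(\cdot)$. Then $\Phi(u)=\id_K$ and $\|\Phi\|_\cb\le r^{-1}$.

Fix $x\in\sph(M_n(\OV))$, and put $X:=\Theta_n(x)$ and $p:=v_nv_n^*$. Since $\Theta$ does not decrease the norm of the row $(\sqrt\tau\,u_n\ \ x)$,
$$\|\tau p+XX^*\|\ \ge\ \|\tau u_nu_n^*+xx^*\|\ \ge\ \tau(2-\eps)-(\tau-1)\ =\ \tau+\mu.$$
The operator $G:=\tau+\mu-\tau p$ satisfies $G\ge\mu$ and $G^{-1}=(1+\tau\mu^{-1}p)/(\tau+\mu)$. If $\theta:=\|X^*G^{-1}X\|$ were less than $1$, then $XX^*\le\theta G$ would give $\tau p+XX^*\le\tau+\theta\mu$, contrary to the above. So $\theta\ge1$, and hence
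$$r^{-2}+\tau\mu^{-1}\|pX\|^2\ \ge\ \tau+\mu.$$
As $\|pX\|=\|\Phi_n(x)\|$, this rearranges to
$$r^2\|\Phi_n(x)\|^2\ \ge\ \mu\left(r^2(1-\eps)-\tau\eps\right)\ \ge\ 1-(N+2\tau+1)\eps.$$
Thus $\dis(\Phi)^{-2}\ge1-(1+\sqrt N)^2\eps$, and Theorem \ref{main} completes the proof.
\end{prf}

Letting $\eps\to0$, we recover the non-trivial half of Proposition \ref{known}(b), without the ternary envelope.

\begin{rem}
In two basic cases the logarithm is absent. Let $\eps:=\eps(\OV;u)<1$.
\smnoind
(a) If $\OV$ is a von Neumann algebra, then $u$ is invertible and $\|u^{-1}\|^{-2}\ge1-\eps$ by \cite[Lemma 2.3]{RR}. The map $x\mapsto u^{-1}x$ gives $s_\cb(\OV;u)^2\ge1-\eps$.
\smnoind
(b) If $\OV$ is minimal, then for each $x\in\sph(\OV)$ there is a contractive functional $f$ with $|f(u)|^2+|f(x)|^2\ge2-\eps$. The direct sum of the functionals $f/f(u)$ gives $s_\cb(\OV;u)\ge1-\eps$.
\end{rem}

\subsection{An example}

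In general the logarithm cannot be removed. In the following space, $1-u^*u$ has one eigenvalue at each of $m$ dyadic scales, and each scale contributes about $\eps$.

\begin{eg}\label{example}
Let $m\ge5$ and $0<\eps\le m^{-2}2^{-m}$. Put $t_j:=(1+2^{-j})^{-1/2}$ for $0\le j\le m$, and index the matrix units of $M_{m+1}$ by $0,\dots,m$. Let $\OV\subseteq M_2\oplus M_{m+1}$ be the span of
$$u:=I_2\oplus{\rm diag}(1,t_1,\dots,t_m),\quad v:=0\oplus e_{00},\quad w:=\smat{0&1\\0&0}\oplus\sqrt\eps\sum_{j=1}^mt_je_{0j}.$$
Then $\eps(\OV;u)\le\eps$ and $1-s_\cb(\OV;u)^2\ge(m-5)\eps$.
\end{eg}
\begin{prf}
Let $z=\alpha\otimes u+\beta\otimes v+\gamma\otimes w$ with $\alpha,\beta,\gamma\in M_n$, and put $\rho:=\alpha+\beta$. Then $z=z'\oplus z''$, where $z'=\smat{\alpha&\gamma\\0&\alpha}$ and $z''$ is the case $c_j=\sigma_j=t_j$ of the matrix
$$Z\ =\ \mat{\rho&\sqrt\eps\,c_1\gamma&\cdots&\sqrt\eps\,c_m\gamma\\&\sigma_1\alpha&&\\&&\ddots&\\&&&\sigma_m\alpha}.$$
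Assume that $\|\alpha\|\le1$, $0<\sigma_j<1$ and $\lambda\ge1$. If $R$ is the first block row of $Z$ and $D$ consists of the other rows, then $\|Z\|\le\lambda$ if and only if $R(\lambda^2-D^*D)^{-1}R^*\le I$. That is,
\begin{equation}\label{schur}
\|Z\|\le\lambda\iff\rho\rho^*+\eps\sum_{j=1}^mc_j^2\,\gamma(I-\lambda^{-2}\sigma_j^2\alpha^*\alpha)^{-1}\gamma^*\le\lambda^2.
\end{equation}
Put $G_j:=\gamma\left((1+2^{-j})I-\alpha^*\alpha\right)^{-1}\gamma^*$. Since the sum in \eqref{schur} decreases as $\lambda$ grows,
\begin{equation}\label{upper}
\|z''\|^2\ \le\ \max\Big\{1,\ \Big\|\rho\rho^*+\eps\sum_{j=1}^mG_j\Big\|\Big\}.
\end{equation}

We first estimate $\eps(\OV;u)$. Suppose that $z^*z+u_n^*u_n\le2$ or that $zz^*+u_nu_n^*\le2$. In the first summand this means $\|z'\|\le1$. Hence $\gamma^*\gamma\le I-\alpha^*\alpha$, so that $\|\alpha\|\le1$ and $G_m\le I$. Since $(2-t_j^2)^{-1/2}=t_{j-1}/t_j$, in the second summand it means $\|z''\Omega\|\le1$ or $\|\Omega z''\|\le1$, where
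$$\Omega\ :=\ {\rm diag}(1,\,t_0/t_1,\dots,\,t_{m-1}/t_m).$$
Both $z''\Omega$ and $\Omega z''$ have the form $Z$ with $\sigma_j=t_{j-1}$ and $c_j\ge t_{j-1}$. So \eqref{schur} with $\lambda=1$ gives
$$\rho\rho^*+\eps\sum_{j=0}^{m-1}G_j\ \le\ I.$$
Together with $G_m\le I$ and \eqref{upper}, this shows that $\|z\|^2\le1+\eps$.

Consequently, if $x\in\sph(M_n(\OV))$ and $t>1+\eps$, then $\|tx^*x+u_n^*u_n\|>2$, and so $\|x^*x+u_n^*u_n\|>2-(t-1)$. The same holds for rows. Hence $\eps(\OV;u)\le\eps$.

To estimate $s_\cb(\OV;u)$, put $\delta:=2^{-m}$ and take
$$z\ :=\ \mat{v&\sqrt\delta\,w\\0&\sqrt{1-\delta}\,u},$$
so that $\alpha=\sqrt{1-\delta}\,e_{22}$, $\beta=e_{11}$ and $\gamma=\sqrt\delta\,e_{12}$. We have $\alpha^*\gamma=0$ and $\alpha^*\alpha+\gamma^*\gamma=e_{22}$, whence $\|z'\|=1$. Also $\rho\rho^*\le I$ and $G_j=\delta(2^{-j}+\delta)^{-1}e_{11}\le2^{j-m}I$. Thus $\|z\|^2\le1+2\eps$ by \eqref{upper}.

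Define positive numbers $\lambda,b,\theta$ by
$$\lambda^2=1+(m-2)\eps,\qquad b^2=\frac{1-\delta}{\lambda^2},\qquad\theta^2=\frac{\delta}{\delta+(m-2)\eps},$$
and let
$$y:=\mat{\lambda^{-1}v&\theta w\\0&0},\qquad B:=\mat{1&0\\0&\sqrt{1-b^2}\\0&b}.$$
Then $(I_3,B)$ is a $(2;0,1)$-cut, and $(y\oplus u)B$ is $\lambda^{-1}z$ with a zero row inserted. The assumption on $\eps$ gives $\theta^2\ge(m-2)/(m-1)$. Also $\sum_{j=1}^mt_j^2\ge m-1$, because $t_j^2\ge1-2^{-j}$. Computing in the second summand, we get
$$\|y\|^2\ \ge\ \lambda^{-2}+\theta^2\eps\sum_{j=1}^mt_j^2\ \ge\ \lambda^{-2}+\lambda^2-1\ \ge\ 1.$$
Lemma \ref{cut}(b) now yields $s_\cb(\OV;u)^2\le(1+2\eps)/\lambda^2$. As $(m-5)(m-2)\eps\le1$,
$$1-s_\cb(\OV;u)^2\ \ge\ \frac{(m-4)\eps}{1+(m-2)\eps}\ \ge\ (m-5)\eps.$$
\end{prf}

\begin{cor}\label{modulus}
As $\eps\to0$,
$$\sup\left\{s_\cb(\OV;u)^{-1}:\eps(\OV;u)\le\eps\right\}\ =\ 1+\Big(\frac12+o(1)\Big)\,\eps\log_2\frac1\eps.$$
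This holds whether the supremum is taken over all pairs $(\OV,u)$ or only over the three dimensional ones.
\end{cor}
\begin{prf}
The largest integer $m$ with $m^22^m\le1/\eps$ is $(1+o(1))\log_2(1/\eps)$. By Theorem \ref{stable} and Example \ref{example}, the supremum of $1-s_\cb(\OV;u)^2$ over either class is therefore $(1+o(1))\,\eps\log_2(1/\eps)$. It remains to use $(1-t)^{-1/2}=1+t/2+O(t^2)$.
\end{prf}

\section{Applications}

\subsection{A universal bound for the distortion}

Let $\phi:=(1+\sqrt5)/2$. The explicit form of condition (ii) in Theorem \ref{main} allows us to check it for all pairs at once.

\begin{thm}\label{golden}
For every operator space $\OV$ and every $u\in\sph(\OV)$, we have $s_\cb(\OV;u)\ge1/\phi$. Hence there is a linear map $\Theta:\OV\to\CL(H)$ with $\Theta(u)=\id_H$ and
$$\|x\|\ \le\ \|\Theta_n(x)\|\ \le\ \phi\,\|x\|\qquad(n\in\mathbb N;\ x\in M_n(\OV)).$$
For $\OV=\ell_\infty^2$ and $u=(1,0)$, no embedding that sends $u$ to an identity has distortion less than $\phi$.
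\end{thm}
\begin{prf}
Put $r:=1/\phi$, so that $1-r^2=r$. Suppose that $z:=\Pi_{a,b,c}(y,u)$ has norm less than $r$. Let
$$g\ :=\ (I+D_c)^{-1}c^*\ =\ c^*(I+D_{c^*})^{-1}.$$
Since $gcg=(I-D_c)g$ and $gD_{c^*}=D_cg$, we have $D_cg+gD_{c^*}+gcg=c^*$. The multiples of $u$ therefore cancel in the product $\smat{I&ag}z\smat{I\\gb}$, and we obtain
\begin{equation}\label{factor}
y\ =\ D_{a^*}^{-1}\mat{I&ag}\ z\ \mat{I\\gb}D_b^{-1}.
\end{equation}

Put $p:=c^*c$, and note that $gg^*\le p$. The second block column of $z$ gives $D_ca^*aD_c+p\le r^2$. Hence $p\le r^2$ and $a^*a\le(r^2-p)(I-p)^{-1}$. It follows that
$$\|a(\phi+gg^*)a^*\|\ \le\ \|(\phi+p)^{1/2}a^*a(\phi+p)^{1/2}\|\ \le\ \max_{0\le t\le r^2}\frac{(\phi+t)(r^2-t)}{1-t}\ \le\ r,$$
where the last step uses $r(1-t)-(\phi+t)(r^2-t)=t(r+t)\ge0$. As $1+r=\phi$, we conclude that $I+agg^*a^*\le\phi(I-aa^*)$. In other words,
$$\left\|D_{a^*}^{-1}\mat{I&ag}\right\|^2\ \le\ \phi.$$
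The same argument, applied to the second block row of $z$ with $(b^*,c^*,g^*)$ in place of $(a,c,g)$, gives $\left\|\smat{I\\gb}D_b^{-1}\right\|^2\le\phi$. By \eqref{factor}, $\|y\|\le\phi\|z\|\le1$. So condition (ii) of Theorem \ref{main} holds, and the first two assertions follow.

For the last one, let $y=(0,1)\in\ell_\infty^2$. Then $\Pi_{r,r,0}(y,u)=\smat{ry&ru\\ru&0}$ has norm $r$. Hence $s_\cb(\ell_\infty^2;u)\le r$, and Theorem \ref{main} applies.
\end{prf}

\subsection{Quotients by complete $M$-ideals}

Recall that a closed subspace $\OW\subseteq\OV$ is a \emph{complete $M$-ideal} if $\OV^{**}=\OZ\oplus^\infty\OW^{\perp\perp}$ completely isometrically for some subspace $\OZ$. In this case $\OZ\cong(\OV/\OW)^{**}$. By \cite[Theorem 3.5]{HN}, unitality passes to quotients by proper complete $M$-ideals. That statement is the case $s=1$ of the next result, which remains informative when $n_\cb(\OV;u)=0$. The map $\Psi$ in its proof is adapted from \cite{HN}.

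\begin{thm}
Let $\OW\subsetneq\OV$ be a complete $M$-ideal with quotient map $Q:\OV\to\OV/\OW$. Put $s:=s_\cb(\OV;u)$ and $q:=\|Q(u)\|$.
\smnoind
(a) $q^2\ge1+s-s^{-1}$. In particular, if $u\in\OW$, then $s=1/\phi$.
\smnoind
(b) If $s>1/\phi$, then $q>0$ and $s_\cb(\OV/\OW;q^{-1}Q(u))\ge qs$.
\end{thm}
\begin{prf}
Corollary \ref{formula}(d) allows us to pass to biduals. So let $\OV=\OZ\oplus^\infty\OW$ and $u=(qv,w)$, with $v\in\sph(\OZ)$ and $\|w\|\le1$.

\smnoind
(a) Let $0<t<s$ and $y:=(v,0)$. By \eqref{parrott},
$$s\ \le\ \|\Pi_{t,t,0}(y,u)\|\ =\ \max\left\{\left\|\mat{1-t^2&tq\\tq&0}\right\|,\ t\|w\|\right\}.$$
Since $t\|w\|<s$, the scalar matrix has norm at least $s$. This norm is the positive root of $\lambda^2-(1-t^2)\lambda-t^2q^2$, and the other root is not positive. Hence $s^2-(1-t^2)s\le t^2q^2$. Letting $t\to s$ gives the inequality. If $q=0$, it reads $s^2+s\le1$, so $s\le1/\phi$, and equality holds by Theorem \ref{golden}.

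\smnoind
(b) Part (a) shows that $q>0$. Take $f\in\OZ^*$ with $\|f\|=1=f(v)$, and define $\Psi:\OZ\to\OV$ by $\Psi(x):=(qx,f(x)w)$. Then $\Psi(v)=u$, $\|\Psi\|_\cb\le1$ and $\|\Psi^{-1}\|_\cb\le q^{-1}$. The result follows from Corollary \ref{formula}(c).
\end{prf}

\end{document}
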